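# Long noncrossing spanning trees and longest spanning trees with neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the best known results for two Euclidean maximum spanning tree problems. For the longest noncrossing spanning tree, we raise the polynomial-time approximation ratio from 0.5467 to $(\sqrt{30}-3)/4>0.6193$, with an $O(n\log n)$-time algorithm. The guarantee holds even against the longest tree with crossings, where no constant above $2/\pi\approx0.6366$ is possible. We also give a quasi-polynomial-time approximation scheme. For the longest spanning tree with neighborhoods, we raise the ratio from 0.548 to $1-\varepsilon$, in linear time for every fixed $\varepsilon$. We prove that this problem is NP-hard, and that in the plane our dependence on $\varepsilon$ is nearly optimal under Gap-ETH.

## 1. Problems, previous work and results

We write $|pq|$ for Euclidean distance and $\operatorname{len}(T)$ for the total edge length of $T$. Algorithms run on the real RAM, and $n\ge2$ throughout.

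### Longest noncrossing spanning tree

The input is a set $P$ of $n$ points in the plane. As in previous work, no three are collinear. Let $\mathrm{OPT}(P)$ be the maximum length of a noncrossing straight-line spanning tree of $P$. Let $M(P)\ge \mathrm{OPT}(P)$ be the maximum length of any spanning tree.

The following ratios were known to be achievable in polynomial time.

| Authors | Ratio | Relative to |
|---|---|---|
| Alon, Rajagopalan and Suri [3] | 0.5 | $M(P)$ |
| Dumitrescu and Tóth [12] | 0.502 | $M(P)$ |
| Biniaz et al. [7] | 0.503 | $M(P)$ |
| Cabello et al. [8] | 0.512 | $\mathrm{OPT}(P)$ |
| Biniaz [5] | 0.519 | $\mathrm{OPT}(P)$ |
| Cabello, Hoffmann, Klost, Mulzer and Tkadlec [9] | 0.5467 | $\mathrm{OPT}(P)$ |

To our knowledge, the last is the best previous bound. Equally spaced points on a circle show that no guarantee relative to $M(P)$ can exceed $2/\pi$ [3].

**Theorem 1.** Let $c=(\sqrt{30}-3)/4=0.6193\ldots$. In $O(n\log n)$ time one can compute a noncrossing spanning tree of $P$ of length at least $c\,M(P)$, and hence at least $c\,\mathrm{OPT}(P)$. The tree has graph diameter at most four.

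**Theorem 2.** For $0<\varepsilon<1$, a noncrossing spanning tree of $P$ of length at least $(1-\varepsilon)\mathrm{OPT}(P)$ can be computed in time $2^{\operatorname{poly}(\log n,\,1/\varepsilon)}$.

### Longest spanning tree with neighborhoods

The input consists of $n$ neighborhoods $X_1,\dots,X_n\subset\mathbb R^d$, which may overlap. Each is a finite union of polytopes, and there are $N$ vertices in total. We choose one representative from each neighborhood, and a spanning tree on the representatives, to maximize the total length. Crossings and coinciding representatives are allowed.

Chen and Dumitrescu [10] obtained the ratio 0.511. In the plane, Biniaz improved it to 0.524 [5] and then to 0.548 [6], which to our knowledge is the best previous bound. All three papers leave NP-hardness open.

**Theorem 3.** For fixed $d\ge 2$ and $0<\varepsilon\le 1/2$, a $(1-\varepsilon)$-approximate longest spanning tree with neighborhoods in $\mathbb R^d$ can be computed in time
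$$2^{O(\varepsilon^{-(d-1)/2}\log(1/\varepsilon))}\cdot N .$$

**Theorem 4.** The longest spanning tree problem with neighborhoods is NP-hard, even when every neighborhood is a triangle in the plane. For such inputs:

- there is no fully polynomial-time approximation scheme (FPTAS) unless P = NP;
- under Gap-ETH, there is no approximation scheme whose running time is $2^{o(1/\sqrt\varepsilon)}$ times a polynomial in the input size.

Thus, under Gap-ETH, the exponent in Theorem 3 is optimal for $d=2$ up to the factor $\log(1/\varepsilon)$.

## 2. Proof of Theorem 1

We use trees of depth two built from angular wedges, as in [7, 9, 12]. As in [9], we analyze a probability distribution on trees one point at a time. Averaging stars over three well-spread centers appears in [5, 9].

The new ingredient is a random distance threshold. It turns the bound on a point's expected contribution into a quadratic function of its distance from the root. Such functions can be averaged exactly over the points that support the smallest enclosing circle.

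### 2.1 The trees

Translate and scale so that the smallest disk containing $P$ is the unit disk centered at the origin. The center of the smallest enclosing disk lies in the convex hull of the input points on its boundary. So there are two or three points $a_i\in P$ and weights $\lambda_i>0$ with
$$|a_i|=1,\qquad \sum_i\lambda_i=1,\qquad \sum_i\lambda_i a_i=0 .$$
Expanding squares gives, for every point $p$,
$$\sum_i\lambda_i|pa_i|^2=1+|p|^2. \tag{1}$$

Fix one of these points $a$, and let $R=\max_{p\in P}|pa|\le2$. For $0\le r\le R$ define
$$\ell_r(t)=\begin{cases}t&\text{if }t\ge r,\\ r-t&\text{if }t<r,\end{cases}
\qquad\qquad L(a,r)=\sum_{p\in P\setminus\{a\}}\ell_r(|pa|).$$

**Lemma 5.** For every $r\in[0,R]$ there is a noncrossing spanning tree $T(a,r)$ of graph diameter at most four and length at least $L(a,r)$. It can be built in $O(n\log n)$ time.

*Proof.* Call a point $q\in P\setminus\{a\}$ *far* if $|qa|\ge r$. A far point exists because $r\le R$.

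All of $P\setminus\{a\}$ lies in an open half-plane bounded by the tangent to the unit circle at $a$. Sort these points by angle around $a$. The angles are distinct by general position. Split the sorted list into consecutive blocks, each containing exactly one far point. In each block, join the far point to $a$ and to every other point of the block.

This gives a spanning tree of depth at most two from $a$. The edges of one block form a star, so they do not cross each other. They lie in the convex cone with apex $a$ spanned by the block, and the cones of different blocks meet only at $a$. Hence the tree is noncrossing.

Root the tree at $a$. The parent edge of a far point $q$ has length $|qa|$. Any other point $p\ne a$ has a far parent $q$, so
$$|pq|\ge|qa|-|pa|\ge r-|pa|.$$
Summing over the points proves the length bound. ∎

**Algorithm.** Among all pairs $(a_i,r)$ with $r\in\{|pa_i|:p\in P\setminus\{a_i\}\}$, choose one maximizing $L(a_i,r)$. Output $T(a_i,r)$.

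The enclosing disk and the points $a_i$ can be found in $O(n\log n)$ time by standard methods. For each $a_i$, sorting the distances and taking prefix sums gives all the values $L(a_i,r)$. The total time is $O(n\log n)$.

Raising $r$ to the smallest distance $|pa|\ge r$, with $p\neq a$, does not change the set of far points and does not decrease $L(a,r)$. So the output has length at least $L(a_i,r)$ for every $i$ and every admissible real $r$. It therefore suffices to find a distribution on these pairs with $\mathbb E L\ge cM(P)$.

### 2.2 A random threshold

For a fixed root $a$, take $r=0$ with probability $1/2$. Otherwise take $r$ uniformly from $[0,R]$. For $0\le t\le R$,
$$\mathbb E\,\ell_r(t)=\frac t2+\frac1{2R}\left(t^2+\frac{(R-t)^2}{2}\right)=\frac{R^2+3t^2}{4R}.$$
At $t=0$ this equals $R/4\le1/2$. Including the term $p=a$ in the sum and correcting for it gives
$$\mathbb E\,L(a,r)\ \ge\ \sum_{p\in P}\frac{R^2+3|pa|^2}{4R}-\frac12 . \tag{2}$$

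### 2.3 A random root

Let $R_i=\max_{p\in P}|pa_i|$, and let $x=\sum_i\lambda_iR_i\in(0,2]$. Choose the root $a_i$ with probability $\lambda_iR_i/x$, and then choose $r$ as above. The factor $R_i$ cancels the denominator in (2). By (1) and the inequality $\sum_i\lambda_iR_i^2\ge x^2$,
$$\mathbb E L\ \ge\ \sum_{p\in P}\frac{\sum_i\lambda_i\bigl(R_i^2+3|pa_i|^2\bigr)}{4x}-\frac12\ \ge\ \sum_{p\in P}\frac{x^2+3+3|p|^2}{4x}-\frac12 . \tag{3}$$

**Lemma 6.** For $0<x\le2$ and every real $\rho$,
$$x^2+3+3\rho^2\ge4cx(1+\rho).$$

*Proof.* Put $\kappa=1-4c^2/3=0.488\ldots$. The constant $c$ satisfies $16c^2+24c=21$, which is equivalent to $2\kappa+3/2=4c$. Therefore
$$\begin{aligned}
x^2+3+3\rho^2-4cx(1+\rho)&=3\left(\rho-\tfrac{2cx}3\right)^2+\kappa x^2-4cx+3\\
&=3\left(\rho-\tfrac{2cx}3\right)^2+(2-x)\left(\tfrac32-\kappa x\right).
\end{aligned}$$
Both terms are nonnegative, because $x\le2$ and $\kappa<1/2$. ∎

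Root a longest spanning tree of $P$, with crossings allowed, at $a_1$. The parent of each point $p\ne a_1$ lies in the unit disk, so the parent edge has length at most $1+|p|$. Since $|a_1|=1$,
$$M(P)\le\sum_{p\in P}(1+|p|)-2 .$$
Combining this with (3) and Lemma 6 gives
$$\mathbb E L\ \ge\ c\sum_{p\in P}(1+|p|)-\frac12\ \ge\ c\,M(P)+2c-\frac12\ >\ c\,M(P).$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We reduce the problem to maximum-weight independent set of polygons, and use the following result.

**Theorem (Adamaszek, Har-Peled and Wiese [1]).** Let $m$ simple polygons with positive weights and $V$ vertices in total be given. In time $2^{\operatorname{poly}(\log m,1/\varepsilon)}V^{O(1)}$ one can find a subfamily with pairwise disjoint interiors whose weight is at least $1-\varepsilon$ times the maximum possible.

The reduction must let edges share endpoints while excluding cycles. Put $k=\lceil4/\varepsilon\rceil$.

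A *piece* consists of:

- a set $C\subset P$ with $1\le|C|\le k$, called its *body*;
- a point $h\in P\setminus C$, called its *anchor*;
- a noncrossing spanning tree of $C\cup\{h\}$ in which $h$ is a leaf.

The weight of a piece is the length of its tree. There are $n^{O(k)}$ pieces.

Two pieces are *compatible* if their bodies are disjoint, neither anchor lies in the other body, and their edges do not cross. They may share an anchor.

The union of pairwise compatible pieces is a noncrossing forest whose length is their total weight. Indeed, the bodies carry vertex-disjoint trees, and each body has exactly one outgoing edge, which ends outside all the bodies.

**Lemma 7.** Some family of pairwise compatible pieces has weight at least $(1-2/k)\mathrm{OPT}(P)$.

*Proof.* Let $D$ be the diameter of $P$. By the triangle inequality, the two stars centered at a diametral pair have total length at least $nD$. Hence $\mathrm{OPT}(P)\ge nD/2$, as observed in [3, 12].

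Root an optimal tree $T^*$ arbitrarily, and process its non-root vertices from the bottom up. If the remaining subtree of the current vertex has more than $k$ vertices, mark that vertex and detach its remaining subtree. This marks at most $n/k$ vertices. Finally, mark the root.

Now delete the marked vertices from the original tree $T^*$. Each resulting component has at most $k$ vertices, since otherwise its top vertex would have been marked. The parent of its top vertex is marked. Make the component a body and that parent its anchor.

These pieces are pairwise compatible. They contain every edge of $T^*$ except the parent edges of marked vertices. The lost length is at most $nD/k\le2\,\mathrm{OPT}(P)/k$. ∎

We next express compatibility as disjointness. Let $Q(p,s)$ be the closed axis-parallel square with center $p$ and half-side $s$. By general position, we can choose $\delta>0$ so that:

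- the squares $Q(p,2\delta)$, for $p\in P$, are pairwise disjoint;
- $Q(p,2\delta)$ meets no segment joining two points of $P\setminus\{p\}$.

The *shape* of a piece is obtained from the drawing of its tree in two steps. Add the square $Q(v,2\delta)$ for each body vertex $v$. Then shorten the anchor edge by removing its part in the interior of $Q(h,\delta)$.

**Lemma 8.** Two pieces are compatible if and only if their shapes are disjoint.

*Proof.* Suppose the pieces are incompatible. There are three cases.

- If the bodies meet, the shapes share a square.
- If the anchor $h$ of one lies in the other body, then the shortened edge ends inside $Q(h,2\delta)$, which belongs to the other shape.
- If two edges cross, they have four distinct endpoints. Each square meets only edges incident to its center, so the crossing lies outside all squares. It therefore belongs to both shapes.

Conversely, suppose the pieces are compatible. A body vertex of one is not a vertex of the other, so its square misses the other shape. The two trees can meet only at a common anchor, and this point has been removed from both shapes. ∎

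Each shape is a plane tree with some vertices enlarged to squares, so it is connected and has no holes. Thicken all shapes by the same sufficiently small square. This gives simple polygons with $O(k)$ vertices each, whose interiors are disjoint exactly when the shapes are disjoint. For rational input, both $\delta$ and the thickness can be taken with polynomial bit length.

Give each polygon the weight of its piece, and apply the theorem of [1] with error $\varepsilon/2$. Since $m=n^{O(k)}$, this takes time $2^{\operatorname{poly}(\log n,1/\varepsilon)}$. By Lemmas 7 and 8, it yields a noncrossing forest of length at least
$$(1-\varepsilon/2)(1-2/k)\,\mathrm{OPT}(P)\ge(1-\varepsilon)\,\mathrm{OPT}(P).$$
Extend the forest to a triangulation of $P$, and take a spanning tree of the triangulation that contains the forest. This proves Theorem 2. ∎

For fixed $\varepsilon$ the reduction takes polynomial time. A polynomial-time approximation scheme for weighted independent set of polygons would therefore give one for the longest noncrossing spanning tree.

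## 4. Proof of Theorem 3

In this section and the next, $\mathrm{OPT}$ is the optimum of the problem with neighborhoods.

For a fixed abstract tree, the length is a convex function of each representative. Moving the representatives one at a time shows that **some optimal solution uses only vertices of the neighborhoods**. In this section we therefore replace each $X_i$ by its vertex set.

Fix $o\in X_1$. Let $z$ be an input point farthest from $o$, and put $\Delta=|oz|$. We may assume $\Delta>0$. We claim that
$$\mathrm{OPT}\ge(n-1)\Delta/2. \tag{4}$$
If $z\in X_1$, fix representatives of the other neighborhoods and consider the two stars joining them to $o$ and to $z$. Otherwise, choose representatives that include both $o$ and $z$, and consider the stars centered at these two points. In either case both stars are feasible. Their total length is at least $(n-1)\Delta$ by the triangle inequality, which proves (4).

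### 4.1 A near-optimal tree has a small core

Approximating distances by finitely many directions is a standard tool in geometric maximization; see [2, 4]. We use it to bound the number of non-leaf vertices.

Put $\eta=\varepsilon/9$. Take a centrally symmetric set $U$ of unit vectors such that every unit vector is within distance $\sqrt{2\eta}$ of $U$. We can choose $U$ with $k:=|U|=O(\eta^{-(d-1)/2})$. Then
$$\max_{u\in U}\langle u,v\rangle\ge(1-\eta)|v|\qquad\text{for all }v\in\mathbb R^d. \tag{5}$$

A *core* of a tree is a nonempty subtree such that every vertex outside it is a leaf adjacent to it.

**Lemma 9.** Let $T^*$ be a spanning tree on points $x_1,\dots,x_n$, not necessarily distinct. These points have a spanning tree $T$ with $\operatorname{len}(T)\ge(1-\eta)\operatorname{len}(T^*)$ and with a core of at most $2k$ vertices.

*Proof.* For $u\in U$, let $h(u)$ be an index $i$ maximizing $\langle u,x_i\rangle$. Let $H=\{h(u):u\in U\}$. Let $G$ be the graph on $\{1,\dots,n\}$ consisting of all edges with an endpoint in $H$. It is connected. Let $T$ be a longest spanning tree of $G$.

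Suppose $|x_ix_j|\ge t>0$. By (5), some $u\in U$ satisfies $\langle u,x_j-x_i\rangle\ge(1-\eta)t$. Consider the walk
$$i,\quad h(u),\quad h(-u),\quad j .$$
By extremality, each step changes the inner product with $u$ by at least $(1-\eta)t$ in absolute value. So each step is an edge of $G$ of length at least $(1-\eta)t$.

Let $G_t$ be the subgraph of $G$ formed by the edges of length at least $(1-\eta)t$. We have shown that the endpoints of every edge of $T^*$ of length at least $t$ are connected in $G_t$. By Kruskal's algorithm, $T$ contains a maximal spanning forest of $G_t$. Hence
$$\#\{e\in T:|e|\ge(1-\eta)t\}\ \ge\ \#\{e\in T^*:|e|\ge t\}.$$
Integrating over $t>0$ gives $\operatorname{len}(T)/(1-\eta)\ge\operatorname{len}(T^*)$.

Root $T$ at a vertex of $H$. Let $K$ consist of the vertices of $H$ and their parents, so $|K|\le2k$. Every edge of $T$ meets $H$, so $K$ contains every vertex that has a child. Thus $K$ induces a core. ∎

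### 4.2 The algorithm

All input points lie in the ball of radius $\Delta$ around $o$. Move each by at most $\eta\Delta$ to a point of a grid $\Gamma$ with $O(\eta^{-d})$ points. Call the rounded neighborhoods $X_i'$. By (4), rounding changes the length of any feasible tree by at most
$$2\eta\Delta(n-1)\le4\eta\,\mathrm{OPT}. \tag{6}$$

In the rounded instance, we find a longest solution among those with a core of at most $2k$ vertices. Enumerate every $s$ with $1\le s\le\min(2k,n)$, and every tuple $(z_1,\dots,z_s)\in\Gamma^s$ of core positions. For each tuple, compute
$$g_i=\max\{|xz_j|:x\in X_i',\ 1\le j\le s\}\qquad(i=1,\dots,n).$$
This is the largest contribution that neighborhood $i$ can make as a leaf outside the core.

It remains to decide which neighborhoods supply the core. Such a choice is an injection $\sigma:\{1,\dots,s\}\to\{1,\dots,n\}$ with $z_j\in X'_{\sigma(j)}$ for all $j$. If there is none, discard the tuple. For a given $\sigma$, the best tree has length
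$$M(z_1,\dots,z_s)+\sum_{i=1}^n g_i-\sum_{j=1}^s g_{\sigma(j)},$$
where $M(z_1,\dots,z_s)$ is the length of a longest spanning tree on the core positions. So the best $\sigma$ is given by a minimum-cost bipartite matching.

For each position $j$, it suffices to keep the $s$ eligible neighborhoods with smallest $g_i$, or all of them if there are fewer. This is because the other positions occupy only $s-1$ neighborhoods. Each tuple therefore takes $O(sN)+s^{O(1)}$ time. There are $2^{O(k\log(1/\eta))}$ tuples, which gives the claimed running time.

Take the best tree found, and replace each rounded representative by an original point of the same neighborhood that rounds to it. Apply Lemma 9 to an optimal solution, and apply (6) twice. The output has length at least
$$(1-\eta)\,\mathrm{OPT}-8\eta\,\mathrm{OPT}=(1-\varepsilon)\,\mathrm{OPT}.$$
This proves Theorem 3. ∎

## 5. Proof of Theorem 4

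We reduce from 3-SAT, using antipodal points on a circle. Near-antipodal points on a sphere were used by Fekete [13] to prove that the maximum traveling salesman problem is hard in $\mathbb R^3$.

Let $\Phi$ be a formula with variables $y_1,\dots,y_\nu$ and $m$ clauses, each with exactly three distinct literals. Shorter clauses can be padded using two new variables in all sign patterns. This preserves satisfiability and changes the fraction of violated clauses by at most a constant factor. Let $u$ be the minimum number of clauses violated by an assignment.

### 5.1 Construction

For $j=0,\dots,2\nu$, put $s_j=j/(2\nu)$ and
$$z_j=\left(\frac{1-s_j^2}{1+s_j^2},\ \frac{2s_j}{1+s_j^2}\right).$$
These are rational points on the unit circle, in the closed first quadrant. For $j\ne l$,
$$|z_j-z_l|^2=\frac{4(s_j-s_l)^2}{(1+s_j^2)(1+s_l^2)}\ge\frac1{4\nu^2}.$$
Put $\gamma=1/(16\nu^2)$. For $j\neq l$ it follows that
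$$|z_j+z_l|=\sqrt{4-|z_j-z_l|^2}\le2-\gamma .$$
Also $|z_j-z_l|\le\sqrt2\le2-\gamma$. So among the points $\pm z_j$, antipodal pairs have distance $2$, and all other pairs have distance at most $2-\gamma$.

Assign points to literals by $z(y_i)=z_{2i-1}$ and $z(\neg y_i)=z_{2i}$. Put $K=64\nu^3$. The neighborhoods are:

- for each variable $y_i$, one triangle with vertices $z_0,\ z(y_i),\ z(\neg y_i)$;
- for each clause $\ell_1\vee\ell_2\vee\ell_3$, exactly $K$ copies of the triangle with vertices $-z(\ell_1),\ -z(\ell_2),\ -z(\ell_3)$.

There are $n=\nu+Km$ neighborhoods, and the construction takes polynomial time.

**Lemma 10.** If $u=0$, then $\mathrm{OPT}\ge2Km$. If $u\ge1$, then
$$\mathrm{OPT}\le2Km\left(1-\frac{u}{64\nu^2m}\right).$$

*Proof.* Suppose $u=0$, and fix a satisfying assignment. In each variable triangle, choose the point of the true literal. In each clause triangle, choose $-z(\ell)$ for a true literal $\ell$ of the clause, and join it to $z(\ell)$. This gives a forest with $Km$ edges of length $2$. Extend it to a spanning tree.

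For the upper bound, take an optimal solution whose representatives are vertices of their triangles. Root it at a variable triangle. Set $y_i$ to true if its triangle is represented by $z(y_i)$, and to false otherwise. Then no representative lies at $z(\ell)$ for a false literal $\ell$.

This assignment violates at least $u$ clauses. Each copy of a violated clause is represented by $-z(\ell)$ for some false literal $\ell$. Its parent edge is therefore not antipodal, and has length at most $2-\gamma$. Since $K\gamma=4\nu$, for $u\ge1$ we obtain
$$\mathrm{OPT}\le2(n-1)-Ku\gamma\le2Km+2\nu-4\nu u\le2Km-2\nu u .$$
The right-hand side equals the stated bound. ∎

### 5.2 Consequences

By Lemma 10, $\Phi$ is satisfiable if and only if $\mathrm{OPT}\ge2Km$. This proves NP-hardness.

A $(1-\varepsilon)$-approximation with $\varepsilon=1/(128\nu^2m)$ also decides satisfiability. The gap is inverse-polynomial, so tree lengths need only be evaluated to polynomial precision. Hence an FPTAS would imply P = NP.

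Gap-ETH [11, 14] asserts that there are constants $\alpha,\beta>0$ with the following property. No $O(2^{\alpha\nu})$-time algorithm distinguishes satisfiable 3-CNF formulas on $\nu$ variables from those in which every assignment violates at least a $\beta$ fraction of the clauses.

By Lemma 10, a $(1-\varepsilon)$-approximation with $\varepsilon=\beta/(128\nu^2)$ distinguishes these two cases. Here $1/\sqrt\varepsilon=O(\nu)$. A scheme with running time $2^{o(1/\sqrt\varepsilon)}$ times a polynomial would thus distinguish them in time $2^{o(\nu)}$, contradicting Gap-ETH. This proves Theorem 4. ∎

## 6. Open problems

We have not determined whether the longest noncrossing spanning tree problem is NP-hard, or whether it has a polynomial-time approximation scheme. Theorem 1 and the circle example of [3] give
$$0.6193<\inf_P\frac{\mathrm{OPT}(P)}{M(P)}\le\frac2\pi<0.6367 .$$
It remains open whether the infimum equals $2/\pi$.
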